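# Testing new physics models with every histogram in a pool: optimal Contur limits without a detector simulation

Claude

*Autonomous unpublished manuscript*

## Abstract

The Contur method constrains new physics with unfolded collider measurements. It keeps one histogram from each pool of overlapping measurements, and assumes that unfolding reproduces any signal faithfully. We show that both restrictions can be lifted, using only published covariances and particle-level simulation. We determine exactly which signal responses and joint covariances are compatible with these inputs. In the Gaussian approximation, we then derive an upper limit which covers for all of them and whose median cannot be improved. Under Contur's assumptions the expected sensitivity never decreases. Its square grows by up to a sharp factor $1/(1-\rho)$, where $\rho$ is the largest fraction of the published variance due to particle-level counting. Without the assumption of model independence the limit remains valid, and for sufficiently clean measurements carrying complementary information it still exceeds Contur's sensitivity. All results are analytic.

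## 1 Introduction

More than a thousand LHC measurements are preserved as Rivet [2] routines, and the Contur toolkit [1] uses them to test models beyond the Standard Model (SM). Many of these measurements share events, and their mutual correlations are seldom published. Contur therefore sorts them into independent pools and retains the most sensitive histogram of each. If bin-to-bin correlations are also missing, it retains one bin. Version 3 [3] added SM predictions and covariance matrices, but the one-per-pool rule remains in use in current global fits [4].

Several methods address the missing correlations. Ref. [5] selects the best subset of non-overlapping regions, and Ref. [6] estimates overlaps between Rivet histograms from generated events. Generator-level correlations are not those of the unfolded data, however, since the detector adds fluctuations of its own. Refs. [7, 8] construct the joint covariance from reconstructed events, which outsiders usually lack. The tests of Ref. [9] allow arbitrary correlations between blocks, and we shall see that on that information alone nothing can guarantee more than the best single histogram.

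A separate concern is model dependence. Efficiencies and migrations may depend on variables which a histogram does not display, so a signal need not appear at its particle-level size [10].

This paper treats the two problems together. Subtract the particle-level Poisson covariance from the published covariance of a histogram. What remains limits both the unknown correlations with other histograms and the bias from hidden variables. The optimal limit which follows can be found explicitly.

Several tools are borrowed. Least favourable pairs of means and covariances come from robust matched filtering [11, 12]. When the bias vanishes, our covariance bound takes the form of extended split covariance intersection [13], which builds on work of Julier and Uhlmann. The bias bound is analogous to Cauchy–Schwarz bounds for omitted variables [14]. To our knowledge, the new elements are the exact description of the detectors compatible with a set of unfolded measurements, the optimal limit over that set, and the resulting gain over the pool rule.

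## 2 Overview

Section 3 describes what the available information implies about the detector. Section 4 constructs the limit and proves it optimal, and Section 5 compares it with the pool rule. Appendix A contains the main derivation. Appendix B treats uncertainty breakdowns and regularised unfolding.

### 2.1 The workflow

Signal events are generated and passed through Rivet as usual. In addition, one SM sample is used to record how many events each pair of bins shares. At each parameter point, a concave maximisation with at most two variables per histogram replaces the choice of the best histogram.

### 2.2 Limitations

As in Contur's $\chi^2$ treatment, the data are taken to be Gaussian with a fixed covariance, and pools are taken to be independent. Simulated inputs are treated as exact. Optimality refers to the inputs stated below, so an experiment which knows its detector can do better.

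The gain is small when systematic uncertainties of unknown correlation dominate. If model independence is dropped, the sensitivity can fall below the one Contur reports, and can vanish. The method has not been implemented or applied to data.

## 3 What Rivet analyses reveal about the detector

We write $\|t\|_Q^2=t^TQt$, and $Q\succeq Q'$ when $Q-Q'$ is positive semidefinite. A star denotes the adjoint, $Q^+$ the pseudo-inverse, and $\oplus$ a block-diagonal matrix.

### 3.1 Particle-level inputs

Divide the $n$ bins of a pool into *blocks* $h=1,\dots,H$, each with a known covariance $C_h$. A block may be a histogram with published correlations, a single bin, or a subpool. Bin contents are expressed as event counts.

Let $z$ describe an event at particle level, including its run period. It must be detailed enough that the detector treats signal and SM events with equal $z$ alike. SM events form a Poisson process of finite intensity $\sigma$, and a signal of strength $\mu$ changes this to $(1+\mu r)\sigma$. Functions of $z$ have the inner product $\langle f,g\rangle=\int fg\,d\sigma$.

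The Rivet routines assign each event a vector of bin fills $\phi(z)\in\mathbb R^n$. Let $A$ map $a\in\mathbb R^n$ to the function $a\cdot\phi$, and let $A_h$ be its restriction to block $h$. Simulation provides

$$
s=A^*r=\int\phi\,r\,d\sigma,\qquad P=A^*A=\int\phi\phi^Td\sigma,\qquad N=\|r\|^2. \tag{1}
$$

Here $s$ is the usual signal prediction, $P$ counts the SM events shared by each pair of bins, and $N$ is the expected $\Delta\chi^2$ of an ideal unbinned analysis of $z$. We assume that $N$ is finite, and that the diagonal blocks $P_h$ and the *excess covariances*

$$
D_h=C_h-P_h
$$

are positive definite.

### 3.2 Admissible detectors

By a *detector* we mean the whole chain of selection, reconstruction and linear (or linearised) unfolding. Each event independently adds a random vector $w$ to the published bins. The law of $w$ depends on $z$, and $w=0$ for a lost event. Systematic effects, theory errors and backgrounds not included in $\sigma$ add an independent centred shift.

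Put $\psi(z)=\mathbb E[w|z]$ and $\Psi a=a\cdot\psi$. The difference $y$ between data and SM prediction is then modelled as

$$
y\sim\mathcal N(\mu m,\Sigma),\qquad m=\Psi^*r,\qquad \Sigma=\int\mathbb E[ww^T|z]\,d\sigma+\Sigma_{\rm syst}. \tag{2}
$$

The operator $E=\Psi-A$ measures model dependence. Choose tolerances $0\preceq M_h\preceq D_h$. A detector is *admissible* if, for every block:

- **(D1)** It reproduces the published covariance: $\Sigma_{hh}=C_h$.
- **(D2)** It passes closure: $A_h^*E_h=0$.
- **(D3)** Its model dependence is within tolerance: $E_h^*E_h\preceq M_h$.

Condition (D2) says that block $h$ responds correctly to distortions $r=A_ht$ built from its own bins. For a histogram filled once per event, it means that the unfolding matrix inverts the SM response matrix. It says nothing about other variables.

The choice $M=0$ is Contur's premise that $m=s$ for every signal. The choice $M=D$ turns out to be no assumption at all.

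### 3.3 The allowed responses and covariances

Let $\mathcal V$ be the finite-dimensional span of $r$ and the components of $\phi$.

**Result 1.** *The pairs $(m,\Sigma)$ of admissible detectors are exactly those satisfying*

$$
m=(A+E)^*r,\qquad \Sigma\succeq(A+E)^*(A+E),\qquad \Sigma_{hh}=C_h \tag{3}
$$

*for some linear $E:\mathbb R^n\to\mathcal V$ obeying (D2) and (D3). They form a compact convex set $\mathcal K$. Moreover, (D1) and (D2) alone imply $E_h^*E_h\preceq D_h$.*

*Proof.* Since $\mathbb E[ww^T|z]\succeq\psi\psi^T$, eq. (2) gives $\Sigma\succeq\Psi^*\Psi$. By (D1) and (D2), the diagonal blocks of this inequality read $C_h\succeq P_h+E_h^*E_h$, which is the last claim. Projecting $E$ onto $\mathcal V$ preserves $m$ and (D2), and can only decrease $E^*E$ and $\Psi^*\Psi$. This proves (3).

Conversely, given (3), define $\psi$ by $\Psi=A+E$. Take $\Sigma_{\rm syst}=0$ and $w=\psi(z)+\xi$, where $\xi$ is independent centred noise of covariance $(\Sigma-\Psi^*\Psi)/\int d\sigma$. This detector is admissible and gives $(m,\Sigma)$.

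Finally, the conditions on $(E,\Sigma)$ are linear equations and the convex inequalities $\|(A+E)a\|^2\le a^T\Sigma a$ and $\|E_ht\|^2\le t^TM_ht$. They define a closed, bounded, convex set, and $\mathcal K$ is an affine image of it. ∎

Two consequences are useful in themselves. First, Contur's premise already implies $\Sigma\succeq P$, which constrains the unpublished off-diagonal blocks. Second, without that premise, $E_ht$ is orthogonal to the range of $A_h$. The Cauchy–Schwarz inequality then bounds the bias of any combination $t$ of bins:

$$
|t\cdot(m_h-s_h)|\le\|t\|_{D_h}\sqrt{N-s_h^TP_h^{-1}s_h}.
$$

A known inefficiency need not be counted in $D_h$. Suppose that every event has probability at most $\varepsilon$ of contributing to the pool. The same data result from first keeping each event with probability $\varepsilon$, and then applying a detector whose selection probabilities are divided by $\varepsilon$. One may therefore replace $(\sigma,\phi)$ by $(\varepsilon\sigma,\phi/\varepsilon)$, which turns $(s,P,N)$ into $(s,P/\varepsilon,\varepsilon N)$.

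## 4 Evaluating the exclusion for a model

### 4.1 Statistical method

For a vector of weights $a$, define

$$
F(a)=\min_{(m,\Sigma)\in\mathcal K}\big(2a\cdot m-a^T\Sigma a\big),\qquad Z_*^2=\max_aF(a). \tag{4}
$$

The function $F$ is concave and continuous. The maximum exists because $\mathcal K$ contains $(s,P+\oplus_hD_h)$, whose covariance is positive definite. For independent pools, $\mathcal K$ is a product and $F$ is the sum of the pool contributions, so the following applies equally to a global combination.

Let $\Phi$ be the standard normal distribution function, $0<\alpha<1/2$ and $k=\Phi^{-1}(1-\alpha)$.

**Result 2.** *(i) Suppose $F(a)\ge Z^2>0$ with $Z>0$, and put $T=a\cdot y$. For every admissible detector, the upper limit*

$$
\mu_{\rm up}=\frac{T+\sqrt{T^2+k^2Z^2}}{Z^2} \tag{5}
$$

*has coverage at least $1-\alpha$, and its median under the SM is $k/Z$.*

*(ii) There is an admissible detector for which every level-$\alpha$ test of a value $\mu>0$ has power at most $\Phi(\mu Z_*-k)$ under the SM. Hence no valid method, linear or not, can guarantee a median limit below $k/Z_*$.*

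*Proof.* (i) The value $\mu>0$ exceeds $\mu_{\rm up}$ exactly when $T<\frac12(\mu Z^2-k^2/\mu)$. If that value is true, $T$ has variance $\tau^2=a^T\Sigma a$ and mean $\mu\,a\cdot m\ge\frac12\mu(Z^2+\tau^2)$. The mean exceeds the threshold by at least

$$
\tfrac12\big(\mu\tau^2+k^2/\mu\big)\ge k\tau ,
$$

so exclusion has probability at most $\alpha$. Under the SM, $T$ has median zero, and $\mu_{\rm up}$ increases with $T$.

(ii) Sion's theorem [15] allows minimum and maximum to be exchanged for a continuous convex–concave function on convex sets, one of them compact. Applied to (4), it gives a pair in $\mathcal K$ with $\sup_a(2a\cdot m-a^T\Sigma a)=Z_*^2$. For this pair, $m$ lies in the range of $\Sigma$ and $m^T\Sigma^+m=Z_*^2$. By Result 1 it belongs to an admissible detector. The Neyman–Pearson lemma for $\mathcal N(\mu m,\Sigma)$ against $\mathcal N(0,\Sigma)$ gives the stated power, which is below $1/2$ for $\mu<k/Z_*$. ∎

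The limit (5) is always positive, so a downward fluctuation never excludes the SM itself.

### 4.2 Building the full combination

Choose $\lambda_h>0$ with $\sum_h\lambda_h=1$, and $0<\nu_h<\lambda_h$. Put $\bar\nu=\sum_h\nu_h$ and

$$
G=\bigoplus_h\Big(\frac{D_h-M_h}{\lambda_h}+\frac{M_h}{\nu_h}\Big),\qquad
L=G^{-1}+\bigoplus_h\nu_hP_h^{-1},\qquad
X=P+(1-\bar\nu)L^{-1}.
$$

**Result 3.** *The weights and squared sensitivity*

$$
a=G^{-1}L^{-1}X^{-1}s,\qquad Z^2(\lambda,\nu)=\frac{s^TX^{-1}s-\bar\nu N}{1-\bar\nu} \tag{6}
$$

*satisfy $F(a)\ge Z^2(\lambda,\nu)$. The function $Z^2(\lambda,\nu)$ is concave, and its supremum is $Z_*^2$.*

The proof is in Appendix A. Every $(\lambda,\nu)$ with $Z^2>0$ gives a valid limit, so coverage does not depend on the maximisation converging. An upper bound may safely be used for $N$. The procedure is summarised in Listing 1.

```
function EvaluatePool(Pool)
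    maximise Z2(lambda, nu) of eq. (6), without using y
    if Z2 <= 0: return (0, 0)
    return (a . y, Z2)

function BuildFullLimit()
    (T, Z2) = sum of EvaluatePool(Pool) over all pools
    if Z2 == 0: return no limit
    return mu_up of eq. (5)
```
*Listing 1: Pseudo-code for the combination.*

### 4.3 Model-independent measurements

For $M=0$ we have $m=s$, and $\Sigma-P$ is an arbitrary positive semidefinite matrix with diagonal blocks $D_h$. Identity (A1) of Appendix A gives

$$
F(a)=2a\cdot s-a^TPa-\Big(\sum_h\|a_h\|_{D_h}\Big)^2. \tag{7}
$$

Write $Z_0$ for $Z_*$ in this case. For $x_h\ge0$ one has $(\sum_hx_h)^2=\inf_\lambda\sum_hx_h^2/\lambda_h$. Using this and maximising over $a$ gives

$$
Z_0^2=\sup_\lambda\ s^TX^{-1}s,\qquad X=P+\bigoplus_h\frac{D_h}{\lambda_h}. \tag{8}
$$

The quantity $N$ has dropped out, and need not be finite. Validity is also preserved if $P$ is replaced throughout by any smaller positive semidefinite matrix. The SM sample may therefore omit processes, or be scaled down to allow for its uncertainty.

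The familiar $\mathrm{CL_s}$ prescription [16] is available here. With $a=X^{-1}s$ and $Z^2=s^TX^{-1}s$, the statistic $T$ has mean $\mu Z^2$ and variance at most $a^TXa=Z^2$. Define

$$
\mathrm{CL_s}(\mu)=\frac{\Phi(T/Z-\mu Z)}{\Phi(T/Z)} .
$$

Then $\mathrm{CL_s}\le\alpha$ implies $T\le\mu Z^2-kZ$, which has probability at most $\alpha$ when $\mu$ is true.

## 5 Comparison with the pool rule

Contur's expected $\Delta\chi^2$ for a pool is

$$
Z_C^2=\max_h\ s_h^TC_h^{-1}s_h .
$$

For a fixed confidence convention, expected limits scale as $1/Z$, so it suffices to compare sensitivities.

**Result 4.** *Let $s\ne0$, let block 1 attain $Z_C$, and put $t=C_1^{-1}s_1$.*

*(a) $Z_0\ge Z_C$. A method which uses only $s$ and the $C_h$ cannot guarantee more than $Z_C$.*

*(b) $Z_0>Z_C$ if and only if some block $h\ne1$ satisfies $\|s_h-P_{h1}t\|_{D_h^{-1}}>\|t\|_{D_1}$.*

*(c) If $P_h\preceq\rho\,C_h$ for all $h$, with $0<\rho<1$, then $Z_0^2\le Z_C^2/(1-\rho)$. The constant is sharp.*

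*(d) Let $v=P^+s$ and $Z_P^2=s^TP^+s$. For every tolerance, including $M=D$,*

$$
Z_*^2\ge N-\Big(\sqrt{N-Z_P^2}+\sum_h\|v_h\|_{D_h}\Big)^2 .
$$

*Proof.* (a) At $a^0=(t,0,\dots,0)$, eq. (7) gives $F(a^0)=Z_C^2$. Using only $s$ and the $C_h$ amounts to replacing $P$ by zero. Eq. (8) then becomes $\sup_\lambda\sum_h\lambda_hs_h^TC_h^{-1}s_h=Z_C^2$, and the proof of Result 2(ii) applies. This last identity is also found in Ref. [9].

(b) Since $F$ is concave, $a^0$ maximises it exactly when no directional derivative there is positive. Along $\delta$, the terms in $\delta_1$ cancel because $C_1t=s_1$, leaving

$$
2\sum_{h\ne1}\Big[\delta_h\cdot(s_h-P_{h1}t)-\|t\|_{D_1}\|\delta_h\|_{D_h}\Big].
$$

This is positive for some $\delta$ exactly under the stated condition.

(c) Put $x=\sum_h\|a_h\|_{C_h}$. Then $a\cdot s\le Z_Cx$ and $D_h\succeq(1-\rho)C_h$, so

$$
F(a)\le2Z_Cx-(1-\rho)x^2\le Z_C^2/(1-\rho).
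$$

Sharpness is shown in Section 5.1.

(d) Take $a=v$ in eq. (A2), so that $\|u\|^2=N-Z_P^2$. The expression maximised there is the squared length of

$$
(u,0)+\sum_h\Big(-e_h,\sqrt{d_h^2-\|e_h\|^2}\Big)\in\mathcal V\oplus\mathbb R .
$$

Term $h$ has length $d_h=\|v_h\|_{D_h}$, and the triangle inequality gives the claim. ∎

Part (a) also covers subset selection as in Ref. [5]: any set of histograms treated as independent can be entered as one block.

In part (d), as the $D_h$ shrink the bound tends to $Z_P^2$, the sensitivity of all the histograms with a perfect detector. Suppose they jointly carry more particle-level information than any one of them. Then, for small enough $D_h$, the new limit is stronger than the pool rule while assuming less.

### 5.1 A solvable example

Take $H$ single-bin blocks, normalised so that $C_h=1$, with $P_{hh}=\rho$ and $P_{hg}=\rho q$ for $h\ne g$ and $0\le q<1$. Let $r\propto\sum_h\phi_h$, and put $c=[1+(H-1)q]/H$.

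Then $s$ is an eigenvector of $P$ with eigenvalue $\rho Hc$, and $s_h^2=N\rho c$. By concavity and symmetry we may take $\lambda_h=1/H$ and $\nu_h=\bar\nu/H$. Eq. (8) gives

$$
Z_C^2=N\rho c,\qquad Z_0^2=\frac{Z_C^2}{1-\rho+\rho c}.
$$

Taking $q=0$ and $H\to\infty$ proves the sharpness in Result 4(c).

For $M=D$, eq. (6) becomes

$$
Z^2=\frac{N\bar\nu\,(c+\rho-1)}{\bar\nu c+(1-\bar\nu)(1-\rho)},\qquad\text{so}\qquad Z_*^2=N\max\Big(0,\,1-\frac{1-\rho}{c}\Big).
$$

This exceeds $Z_C^2$ exactly when $\rho>1/(1+c)$. Table 1 evaluates these formulae.

| Configuration | $\rho$ | $Z_0^2/Z_C^2$ (Contur's premise) | $Z_*^2/Z_C^2$ (closure only) |
|---|---|---|---|
| Two overlapping tail bins ($H=2$, $q=0.1$) | 0.50 | 1.29 | 0.33 |
| | 0.80 | 1.56 | 1.45 |
| | 0.95 | 1.75 | 1.74 |
| Ten disjoint bins, correlations unpublished ($H=10$, $q=0$) | 0.80 | 3.57 | 0 |
| | 0.95 | 6.90 | 5.26 |

*Table 1: Gain in squared sensitivity over the pool rule. The example is favourable to the last column, because $r$ lies in the span of the measured bins.*

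## 6 Summary

Keeping one histogram per pool is optimal when only the signal prediction and the separate covariances are used. Particle-level event overlaps, which Rivet can supply, allow one to do better. Under Contur's assumptions, eq. (8) combines every bin of a pool with guaranteed coverage and no loss of expected sensitivity. Eqs. (5) and (6) extend this to measurements with unknown dependence on hidden variables. In both cases, no method using the same inputs can guarantee a better median limit. The size of the gain on the present LHC library remains to be measured.

## A Derivation of Result 3

**Step 1: the worst detector for fixed weights.** For positive semidefinite $R$ with prescribed diagonal blocks $R_h$,

$$
\max_R\ a^TRa=\Big(\sum_h\|a_h\|_{R_h}\Big)^2. \tag{A1}
$$

The upper bound is the Cauchy–Schwarz inequality. Equality holds for $R=pp^T+\oplus_h(R_h-p_hp_h^T)\succeq0$, where $p_h=R_ha_h/\|a_h\|_{R_h}$, or $p_h=0$ if that norm vanishes.

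Now put

$$
u=r-Aa,\qquad e_h=E_ha_h,\qquad d_h=\|a_h\|_{D_h},\qquad \ell_h=\|a_h\|_{M_h}\le d_h .
$$

By Result 1, $R=\Sigma-(A+E)^*(A+E)$ is an arbitrary positive semidefinite matrix with diagonal blocks $D_h-E_h^*E_h$. Expanding the square shows that

$$
N-\big(2a\cdot m-a^T\Sigma a\big)=\Big\|u-\sum_he_h\Big\|^2+a^TRa .
$$

Conditions (D2) and (D3) require $e_h\perp\operatorname{range}A_h$ and $\|e_h\|\le\ell_h$. Every such $e_h\in\mathcal V$ occurs: take $E_ht=e_h\,(a_h^TM_ht)/\ell_h^2$, or $E_h=0$ if $\ell_h=0$. Maximising over these vectors and using (A1),

$$
N-F(a)=\max_e\Big\{\Big\|u-\sum_he_h\Big\|^2+\Big(\sum_h\sqrt{d_h^2-\|e_h\|^2}\Big)^2\Big\}. \tag{A2}
$$

**Step 2: duality.** The expression in braces is the infimum over $\lambda$ of

$$
\Big\|u-\sum_he_h\Big\|^2+\sum_h\frac{d_h^2-\|e_h\|^2}{\lambda_h}.
$$

This is convex in $\lambda$. It is concave in $e$, because $\|\sum_he_h\|^2\le\sum_h\|e_h\|^2/\lambda_h$. Sion's theorem therefore allows the infimum to be taken outside the maximum.

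Next impose $\|e_h\|^2\le\ell_h^2$ with Lagrange multipliers $\gamma_h>0$. A finite-dimensional concave maximisation with continuous convex constraints and a non-empty compact feasible set has no duality gap [17]. Setting $1/\nu_h=1/\lambda_h+\gamma_h$, which covers $0<\nu_h<\lambda_h$, we obtain

$$
N-F(a)=\inf_{\lambda,\nu}\Big\{a^TGa+\sup_{e_h\perp\operatorname{range}A_h}\Big[\Big\|u-\sum_he_h\Big\|^2-\sum_h\frac{\|e_h\|^2}{\nu_h}\Big]\Big\}.
$$

Let $\Pi_h=A_hP_h^{-1}A_h^*$ be the projector onto the range of $A_h$, and define on $\mathcal V$

$$
B=I-\sum_h\nu_h(I-\Pi_h)\succeq(1-\bar\nu)I .
$$

Write the first square as $\sup_f\,[2\langle f,u-\sum_he_h\rangle-\|f\|^2]$. Maximising over $e_h$ contributes $\nu_h\|(I-\Pi_h)f\|^2$. The inner supremum is thus $\sup_f[2\langle f,u\rangle-\langle f,Bf\rangle]=\langle u,B^{-1}u\rangle$, and

$$
F(a)=\sup_{\lambda,\nu}\Big\{N-\langle r-Aa,\,B^{-1}(r-Aa)\rangle-a^TGa\Big\}. \tag{A3}
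$$

**Step 3: the best weights.** Fix $(\lambda,\nu)$ and put

$$
W=B+AG^{-1}A^*=(1-\bar\nu)I+ALA^* .
$$

The choice $a=G^{-1}A^*W^{-1}r$ gives $r-Aa=BW^{-1}r$. It therefore solves the stationarity condition $A^*B^{-1}(r-Aa)=Ga$, and the maximum of the braces in (A3) is $N-\langle r,W^{-1}r\rangle$.

The Woodbury identity gives

$$
W^{-1}=\frac{I-AX^{-1}A^*}{1-\bar\nu},\qquad A^*W^{-1}r=L^{-1}X^{-1}s .
$$

Substitution yields both expressions in (6). Eq. (A3) then shows that $F(a)\ge Z^2(\lambda,\nu)$, and exchanging the two suprema gives $Z_*^2=\sup Z^2(\lambda,\nu)$.

Each term subtracted in (A3) is a quadratic-over-linear function, or a sum of them, and so is jointly convex in $(a,\lambda,\nu)$. Maximising a jointly concave function over $a$ preserves concavity, so $Z^2(\lambda,\nu)$ is concave. ∎

## B Further inputs and special cases

**Uncertainty breakdowns.** Suppose that an independent systematic component has published diagonal blocks $S_h$. Remove these from $C_h$, keeping $D_h$ positive definite.

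By (A1), the component adds $(\sum_h\|a_h\|_{S_h})^2$ to $N-F(a)$. It therefore adds $\oplus_hS_h/\kappa_h$ to $G$, with new positive variables $\kappa_h$ summing to one. A component whose full covariance $S$ is known, such as the luminosity, adds $S$ to $G$.

Step 3 does not require $G$ to be block diagonal, so Results 2 and 3 hold for this smaller set of detectors. In particular, only the statistical excess then enters the automatic bound $M=D$.

**Regularised unfolding.** Regularisation can violate (D2). If the response of a block to its own bins is published and invertible, applying its inverse restores closure.

Otherwise, suppose that closure holds to accuracy $\eta<1$, meaning $\|\Pi_hE_ht\|\le\eta\|t\|_{P_h}$ for all $t$. Apply (D3) to $(I-\Pi_h)E_h$, and let $F'$ be defined by (A2) with $D_h$ replaced by $C_h-(1-\eta)^2P_h$.

In Step 1, put $e_h=(I-\Pi_h)E_ha_h$. Then $a_h^TR_ha_h\le a_h^T[C_h-(1-\eta)^2P_h]a_h-\|e_h\|^2$, and the vectors $\Pi_hE_ha_h$ shift $u$ by at most $\eta\sum_h\|a_h\|_{P_h}$. The triangle inequality gives

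$$
2a\cdot m-a^T\Sigma a\ \ge\ N-\Big(\sqrt{N-F'(a)}+\eta\sum_h\|a_h\|_{P_h}\Big)^2 .
$$

When the right-hand side is positive it can serve as $Z^2$ in (5), with the same coverage proof. We do not claim that this last bound is optimal.
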